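\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}

\title[Commutativity preservers on transformation groups]{Commutativity preservers on diffeomorphism groups, full groups and Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
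By a theorem of Solomon and Woldar, a finite non-abelian simple group is determined by its commuting graph. We solve the corresponding recognition problem for several classical families of infinite simple groups. Let $G$ be Thompson's group $V$, the full group of a countable ergodic measure preserving equivalence relation, the automorphism group of a standard atomless probability space, or the homeomorphism group of the Cantor set. We prove that every group admitting a bijection onto $G$ which preserves commutativity in both directions is isomorphic to $G$.

If $G$ is the identity component of the group of homeomorphisms or of smooth diffeomorphisms of a closed connected manifold of dimension at least two, or the Hamiltonian group of a closed connected symplectic manifold, we show that every such group is almost simple with socle $G$. Consequently, commutativity alone determines a manifold, its smooth structure, a symplectic form up to a constant, an ergodic equivalence relation, and a minimal Cantor system up to flip conjugacy. The bijections are not assumed to be measurable, nor to preserve any product.
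\end{abstract}

\maketitle

\section{Introduction}

Two symmetries of a system are compatible when the order in which they are applied is irrelevant. Knowing which pairs are compatible is, at first sight, much less than knowing how symmetries compose. For a group $G$ this information is stored in the \emph{commuting graph}, whose vertices are the elements of $G$, two of them being adjacent when they commute (see \cite{Cameron} for a survey). An isomorphism between the commuting graphs of $H$ and $G$ is a bijection $\Phi:H\to G$ satisfying
$$hk=kh\ \Longleftrightarrow\ \Phi(h)\Phi(k)=\Phi(k)\Phi(h)\qquad (h,k\in H).$$
We call such a mapping a \emph{commutation isomorphism}. It can be very irregular, since elements with the same centralizer, like $g$ and $g^{-1}$, may be permuted at will. The \emph{recognition problem} asks whether the existence of $\Phi$ nevertheless forces $H\cong G$.\smallskip

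Abdollahi, Akbari and Maimani \cite{AAM} conjectured a positive answer for all finite non-abelian simple groups $G$. The proof of their conjecture was completed by Solomon and Woldar \cite{SW}, and relies on counting arguments and on the classification of finite simple groups. There are results of the same flavour in operator theory. Moln\'ar and \v{S}emrl \cite{MS} described the bijections preserving commutativity in both directions on self-adjoint operators. Hamhalter \cite{Ham} recovered the Jordan structure of von Neumann algebras without summands of type $I_1$ or $I_2$ from bicontinuous bijections of their unitary groups which preserve commuting pairs and their products.\smallskip

The Solomon--Woldar theorem does not extend to all infinite simple groups (see Example~\ref{ex:tarski}). The natural candidates for an extension are the simple groups of geometry and dynamics, which are known to encode the objects on which they act. This was proved by Whittaker \cite{Whi} for homeomorphisms, by Filipkiewicz \cite{Fil} for diffeomorphisms, by Banyaga for symplectic diffeomorphisms (see \cite[Chapter 7]{Ban}), by Dye \cite{Dye} for ergodic full groups, and by Giordano, Putnam and Skau \cite{GPS} for topological full groups. Rubin \cite{Rub89,Rub96} found a general framework for these results. All of them make essential use of the product; Rubin's method, for instance, detects disjoint supports by means of iterated commutators (cf. \cite{BEM}). To the best of our knowledge, the recognition problem has remained open for all these groups, and it was not even known whether their commuting graphs determine the underlying spaces.\smallskip

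We shall work with the following pairs $(S,G)$, which we call \emph{classical}. In the first three cases $M$ is a connected second countable manifold without boundary of dimension $n\geq2$, and $G$ is any analytic (for example, Borel) subgroup of the Polish group $\Homeo(M)$ having $S$ as a normal subgroup. Thus $G$ can be $S$ itself or, respectively, the group of all homeomorphisms, $C^r$-diffeomorphisms or symplectomorphisms.
\begin{enumerate}[$(1)$]
\item $S=\Homeo_c(M)_0$, the group of endpoints of compactly supported isotopies starting at the identity.
\item $M$ is smooth, $1\leq r\leq\infty$, and $S$ is the commutator subgroup of $\Diff^r_c(M)_0$. It is the whole of $\Diff^r_c(M)_0$ when $r\neq n+1$.
\item $(M,\omega)$ is closed and symplectic, and $S=\Ham(M,\omega)$.
\item $(X,\mu)$ is a standard atomless probability space, and $G=S$ is either $\Aut(X,\mu)$ or the full group $[\mathcal R]$ of an ergodic $\mu$-preserving countable Borel equivalence relation.
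\item A countable group $\Gamma$ acts minimally on the Cantor set $K$. Here $S$ is the alternating subgroup of the topological full group $F(\Gamma)$, and $G$ is $S$ or $F(\Gamma)$. This covers Thompson's group $V$. We also allow $G=S=\Homeo(K)$.
\end{enumerate}
Recall that $F(\Gamma)$ consists of the homeomorphisms which agree locally with elements of $\Gamma$. Its alternating subgroup is generated by those elements of order three which cyclically permute three disjoint clopen sets and fix the remaining points. In all cases $S$ is simple: see \cite{And,EK} for $(1)$, \cite{Eps,Ban} for $(2)$ and $(3)$, \cite[Chapter 38]{Fre} for $(4)$, and \cite{Nek,And} for $(5)$.\smallskip

Our main result, Theorem~\ref{t:main}, reads as follows. If $(S,G)$ is a classical pair, $H$ is an \emph{arbitrary} group, and there is a commutation isomorphism $H\to G$, then up to isomorphism
$$S\leq H\leq\Aut(S).$$
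In particular, $S$ is the only simple group with its commuting graph. In Theorem~\ref{t:exact} we go further and prove that $H\cong G$ whenever $G$ is $V$, $[\mathcal R]$, $\Aut(X,\mu)$ or $\Homeo(K)$. This is the exact analogue of the Solomon--Woldar theorem for these groups. Corollary~\ref{c:reconstruction} contains the resulting versions of the reconstruction theorems quoted above. For the other classical pairs we do not determine the quotient $H/S$, and our arguments do not cover manifolds of dimension one.\smallskip

The idea is to let $H$ act on the commuting graph by conjugation. In section~\ref{sec:2} we show that a graph automorphism which fixes all the elements supported in some region must transform supports coherently everywhere. In section~\ref{sec:3} this is used to make a subgroup of $H$ act faithfully on the algebra of regions. In section~\ref{sec:4} we prove that this subgroup is the whole of $H$, by means of involutions for full groups and of one-parameter subgroups for manifolds. Section~\ref{sec:5} deals with the remaining outer automorphisms.

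\section{Preservers of commutativity on locally moving groups}\label{sec:2}

Throughout, $\B$ is a complete atomless Boolean algebra with unit $\unit\neq0$ and complement $a\mapsto a^\perp$. For classical pairs it is the measure algebra of $(X,\mu)$, or the algebra of regular open subsets of $M$ or $K$. The unit of a group is denoted by $e$, centralizers by $C_G(\cdot)$, and $[g,h]=ghg^{-1}h^{-1}$.\smallskip

We say that $g,h\in\Aut(\B)$ \emph{agree below} $a$ if $gc=hc$ for all $c\leq a$. The \emph{support} of $g$ is $s(g)=\bigvee\{c: c\wedge gc=0\}$. The following facts are elementary (cf. \cite[\S381]{Fre}). We have $s(g)\leq a$ if, and only if, $g$ is the identity below $a^\perp$. Each $b\leq s(g)$ is a join of elements $c$ with $c\wedge gc=0$. Automorphisms with disjoint supports commute. Finally, $s(ghg^{-1})=g\,s(h)$, and thus
\begin{equation}\label{eq:inv}
gh=hg\ \Longrightarrow\ g\,s(h)=s(h).
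\end{equation}

For $G\leq\Aut(\B)$ we set $G_a=\{g\in G:s(g)\leq a\}$. The group $G$ is \emph{locally moving} if $G_a\neq\{e\}$ for all $a\neq0$. In this case each $a$ is the join of the supports of the elements of $G_a$. We shall use two forms of Rubin's theorem.

\begin{theorem}[\cite{Rub96}, \cite{Rub89}]\label{t:rubin}
\begin{enumerate}[$(a)$]
\item Every group isomorphism between locally moving groups of automorphisms of complete atomless Boolean algebras is the conjugation by an isomorphism of these algebras.
\item Let two groups act faithfully on locally compact Hausdorff spaces without isolated points. Suppose that, in both actions, for every open set $U$ and $p\in U$ the orbit of $p$ under the elements supported in $U$ is somewhere dense. Then every isomorphism between the groups is the conjugation by a homeomorphism.
\end{enumerate}
\end{theorem}

The next observation is standard.

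\begin{lemma}\label{l:centralizer}
Let $Y$ be a set of automorphisms supported in $a$ such that each non-zero $c\leq a$ supports a non-trivial element of $Y$. Then $g\in\Aut(\B)$ commutes with $Y$ if, and only if, $s(g)\wedge a=0$. In particular, a locally moving group $G$ has trivial centralizer in $\Aut(\B)$, satisfies $C_G(G_a)=G_{a^\perp}$, and $G_a$ is non-abelian for $a\neq0$.
\end{lemma}

\begin{proof}
If $s(g)\wedge a\neq0$, take $0\neq c\leq a$ with $c\wedge gc=0$. By \eqref{eq:inv}, $g$ commutes with no non-trivial element supported in $c$. The rest is clear.
\end{proof}

Diffeomorphism groups may be torsion-free, so we need a substitute for involutions. We say that $x\in\Aut(\B)$ \emph{flips} $a$ if $a\neq0$, $a\wedge xa=0$, and $x^2$ is the identity below $a$. If $s(k)\leq a$, the element
$$k^{(x)}=k\cdot xkx^{-1}$$
then commutes with $x$ and has support $s(k)\vee x\,s(k)$. By a maximality argument, every involution $x$ flips some $a$ with $a\vee xa=s(x)$.

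\begin{lemma}\label{l:flip}
Let $G$ be locally moving, and suppose that $x\in\Aut(\B)$ flips $a$. If $g\in\Aut(\B)$ satisfies $s(g)\geq a\vee xa$ and fixes $s(k^{(x)})$ for all $k\in G_a$, then $g$ agrees with $x$ below $a\vee xa$.
\end{lemma}

\begin{proof}
Taking joins, we get $g(c\vee xc)=c\vee xc$ for all $c\leq a$. Hence $gc\leq xc$ whenever $c\wedge gc=0$. Every $c\leq a$ is a join of such elements, so $gc\leq xc$ for all $c\leq a$. Symmetrically, $g(xc)\leq c$. Since $gc\vee g(xc)=xc\vee c$, both inequalities are equalities.
\end{proof}

A commutation automorphism $\alpha$ of a locally moving group $G$ will be called \emph{spatial} if there exists $\tau\in\Aut(\B)$ such that $\alpha(G_a)=G_{\tau a}$ for all $a$; equivalently, $s(\alpha(g))=\tau s(g)$ for all $g\in G$. Spatial automorphisms form a group, and $\alpha\mapsto\tau$ is a well-defined homomorphism.

\begin{lemma}\label{l:spatialflip}
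If $\alpha$ is spatial and $x\in G$ flips $a$, then $\tau^{-1}\alpha(x)\tau$ has the same support as $x$ and agrees with it below $a\vee xa$.
\end{lemma}

\begin{proof}
The first claim is clear. For $k\in G_a$, the element $\alpha(x)$ commutes with $\alpha(k^{(x)})$, and so it fixes $\tau s(k^{(x)})$. Lemma~\ref{l:flip} applies.
\end{proof}

\begin{lemma}\label{l:fat}
Let $\alpha$ be a commutation automorphism of a locally moving group $G$. Suppose that, for every $b\neq0$, each of the sets $\alpha(G_b)$ and $\alpha^{-1}(G_b)$ contains a subgroup $G_d$ with $d\neq0$. Then $\alpha$ is spatial.
\end{lemma}

\begin{proof}
Let $\tau b$ be the join of the supports of the elements of $\alpha(G_b)$. Suppose that $w=\tau b\wedge\tau(b^\perp)\neq0$, and choose $c\neq0$ with $\alpha(G_c)\subseteq G_w$. Interchanging $b$ and $b^\perp$ if necessary, we may assume that $c\wedge b\neq0$. Choose $d\neq0$ with $G_d\subseteq\alpha(G_{c\wedge b})$. Then $d\leq w$. On the other hand, $G_d$ commutes with $\alpha(G_{b^\perp})$, so $d\wedge\tau(b^\perp)=0$ by Lemma~\ref{l:centralizer}, a contradiction.

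Therefore $G_{\tau b}\subseteq C_G(\alpha(G_{b^\perp}))=\alpha(G_b)\subseteq G_{\tau b}$. The same argument applies to $\alpha^{-1}$, so $\tau$ is an order automorphism of $\B$.
\end{proof}

We call a group $S\leq\Aut(\B)$ \emph{flexible} if it has the following properties:
\begin{enumerate}[(F1)]
\item For each $b\neq0$, some element of $S_b$ flips some element of $\B$.
\item For all disjoint non-zero $u,v\in\B$ there exist $a\leq u$ and $x\in S$ flipping $a$ such that $xa\leq v$, and every automorphism of $\B$ commuting with $S_u$ and with $S_{a^\perp}\cap C_S(x)$ is supported in $v$.
\end{enumerate}
A flexible group is locally moving, and every subgroup of $\Aut(\B)$ containing it is flexible. We can now prove the propagation principle on which the paper rests.

\begin{proposition}\label{p:propagation}
Let $\alpha$ be a commutation automorphism of a flexible group $G$. If $\alpha$ fixes $G_u$ pointwise for some $u\neq0$, then $\alpha$ is spatial.
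\end{proposition}

\begin{proof}
For $c\leq u$, an element $g$ commutes with $G_c$ if, and only if, $\alpha(g)$ does. Thus
\begin{equation}\label{eq:trace}
s(\alpha(g))\wedge u=s(g)\wedge u\qquad(g\in G).
\end{equation}
Since $\alpha^{-1}$ satisfies the same hypothesis, by Lemma~\ref{l:fat} it suffices to find, for each $v\neq0$, some $d\neq0$ with $G_d\subseteq\alpha(G_v)$. If $v\wedge u\neq0$ we take $d=v\wedge u$. Otherwise, let $a$ and $x$ be given by (F2).

By \eqref{eq:trace} we have $a\leq s(\alpha(x))$. Hence there exists $k\in G_a\setminus\{e\}$ such that $d=\alpha(x)s(k)$ is disjoint from $s(k)$. The support of $\alpha(k^{(x)})$ is $\alpha(x)$-invariant, and its meet with $u$ is exactly $s(k)$. It therefore contains $d$, and $d\wedge u=0$.

If $z\in G_{a^\perp}\cap C_G(x)$, the support of $\alpha(z)$ is $\alpha(x)$-invariant and disjoint from $a$, so it is disjoint from $d$. We have shown that $G_d$ commutes with $\alpha(G_u)$ and with $\alpha(G_{a^\perp}\cap C_G(x))$. Now (F2) gives $\alpha^{-1}(G_d)\subseteq G_v$.
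\end{proof}

We close this section by checking the hypothesis in our examples.

\begin{lemma}\label{l:flexible}
If $(S,G)$ is a classical pair, then $S$ is flexible.
\end{lemma}

\begin{proof}
Let $u,v$ be disjoint and non-zero. In case $(4)$, ergodicity provides an involution $x$ exchanging some $a\leq u$ with a subset of $v$ and fixing the rest. In case $(5)$, we choose three points of an orbit in $u$ and a fourth one in $v$. The group $S$ contains a copy of $A_4$ permuting small clopen neighbourhoods of these points. We let $x$ be a double transposition, and $a$ the neighbourhood which it sends into $v$. In both cases, an automorphism commuting with $S_u$ and $S_{s(x)^\perp}$ is supported in $xa$. This proves (F2), and (F1) follows from $s(x)\leq u\vee v$.

In cases $(1)$--$(3)$, take a coordinate ball $\{|z|<3\}$ inside $u$, using a rescaled Darboux chart in case $(3)$. Regard the first two coordinates as a complex number $z_1$. Let $R_t$ be the rotation $z_1\mapsto e^{it}z_1$ in cases $(1)$ and $(2)$, and the multiplication by $e^{it}$ on $\mathbb C^{n/2}$ in case $(3)$. For each smooth function $\varphi$ vanishing on $[4,\infty)$, the twist $T_\varphi(z)=R_{\varphi(|z|^2)}z$ lies in $S$, and any two twists commute. Fix $\varphi$ equal to $\pi$ on $[0,1]$. Then $x_0=T_\varphi$ flips $a_0=\{|z|<1,\ \operatorname{Re}z_1>0\}$, which gives (F1).

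Put $D=\{|z|<2,\ \operatorname{Re}z_1>0\}$. Since $n\geq2$, the set $M\setminus\overline D$ is connected. Composing flows supported in small balls, we find $g\in S$ fixing $D$ pointwise and a ball $a\subseteq a_0$ with $gx_0a\leq v$. Then $x=gx_0g^{-1}$ flips $a$, and $xa\leq v$.

Let $f$ commute with $S_u$ and $S_{a^\perp}\cap C_S(x)$. Then $f_0=g^{-1}fg$ commutes with $S_D$ and $S_{a^\perp}\cap C_S(x_0)$. So $s(f_0)$ misses $D$ and the complement of $\{|z|\leq2\}$. It misses $x_0(a_0\wedge a^\perp)$, because $f_0$ commutes with $k$ and $k^{(x_0)}$ for all $k\in S_{a_0\wedge a^\perp}$. Finally, $s(f_0)$ is invariant under the twists supported in the shell $\{1<|z|<2\}$. Each point of the shell with $z_1\neq0$ is moved into $D$ by one of them, so $s(f_0)$ misses the shell. Thus $s(f_0)\leq x_0a$, and $s(f)\leq v$.
\end{proof}

\section{Preservers of commutativity defined on an arbitrary group}\label{sec:3}

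In this section $S\leq\Aut(\B)$ is a flexible simple group, $N(S)$ is its normalizer in $\Aut(\B)$, and $S\leq G\leq N(S)$. By Lemma~\ref{l:centralizer}, conjugation embeds $N(S)$ into $\Aut(S)$. Moreover,
\begin{equation}\label{eq:socle}
\text{every non-trivial subgroup $L\leq N(S)$ normalized by $S$ contains $S$,}
\end{equation}
because $\{e\}\neq[L,S]\subseteq L\cap S$. Our first lemma is an application of Higman's double commutator trick \cite{Hig}.

\begin{lemma}\label{l:higman}
Let $L\leq\Aut(\B)$. Suppose that for every $x\in S$ with $s(x)\neq\unit$ there exists $\tilde x\in L$ which has the same support as $x$ and agrees with it below every element flipped by $x$. Then $S\leq L$.
\end{lemma}

\begin{proof}
By (F1) we can choose $x\in S$ with $s(x)\neq\unit$ flipping some $a$, and $y\in S_a$ flipping some $c$. For $k\in S_a$, the element $x_k=k^{-1}xk$ flips $a$ and agrees with $xk$ below $a$. Hence $\tilde x^{-1}\tilde x_k\in L$ agrees with $k$ below $a$, and these two elements induce the same conjugation on $L_a$. Thus $S_a$ normalizes $L_a$.

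We have $\tilde y\in L_a$ and $c\wedge\tilde yc=0$. Therefore
$$[k_1,k_2]=[[k_1,\tilde y],k_2]\in L_a\qquad(k_1,k_2\in S_c).$$
The same reasoning applies after conjugating $x$ and $y$ by any element of $S$. So $L$ contains the normal closure in $S$ of the non-trivial group $[S_c,S_c]$, which is $S$.
\end{proof}

Now let $H$ be any group, and let $\Phi:H\to G$ be a commutation isomorphism. As $G$ has trivial centre, $\Phi(e)=e$. Each set $K_a=\Phi^{-1}(G_a)$ is a subgroup of $H$, being the centralizer of $K_{a^\perp}$. The formula
$$\alpha_h(g)=\Phi\big(h\,\Phi^{-1}(g)\,h^{-1}\big)\qquad(h\in H,\ g\in G)$$
defines an action of $H$ on $G$ by commutation automorphisms, and $\alpha_h$ fixes $C_G(\Phi(h))$ pointwise. Let $H^\natural$ be the subgroup of those $h$ for which $\alpha_h$ is spatial. We obtain a homomorphism $\psi:H^\natural\to\Aut(\B)$ characterized by
\begin{equation}\label{eq:psi}
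hK_ah^{-1}=K_{\psi(h)a}\qquad(a\in\B).
\end{equation}

\begin{proposition}\label{p:psi}
The following statements hold:
\begin{enumerate}[$(a)$]
\item $K_a\leq H^\natural$ for all $a\neq\unit$.
\item $\psi$ is injective.
\item For $h\in H^\natural$ we have $s(\psi(h))=s(\Phi(h))$. If $\Phi(h)$ flips $a$, then $\psi(h)$ agrees with $\Phi(h)$ below $a\vee\Phi(h)a$.
\item $S\leq\psi(H^\natural)\leq N(S)$.
\item If $h\in H^\natural$ and one of $\psi(h)$, $\Phi(h)$ is an involution, then $\psi(h)=\Phi(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ If $h\in K_a$, then $\alpha_h$ fixes $G_{a^\perp}$ pointwise, and Proposition~\ref{p:propagation} applies.\smallskip

$(b)$ The group $N=\ker\psi$ is normal in $H^\natural$ and normalizes every $K_c$. Suppose that $e\neq n\in N$, and choose $b\neq0$ with $b\wedge\Phi(n)b=0$. If $0\neq c\leq b$ and $e\neq k\in K_c$, then $[n,k]\in N\cap K_c$, and $[n,k]\neq e$ by \eqref{eq:inv}. Thus
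\begin{equation}\label{eq:N}
N\cap K_c\neq\{e\}\qquad(0\neq c\leq b).
\end{equation}

Take $x\in G_b$ flipping some $a$, and let $\Sigma$ be the set of elements of $G$ which agree with $x$ below $a\vee xa$. By Lemma~\ref{l:spatialflip}, $\Sigma$ is invariant under $\alpha_m$ for every $m\in N$. Hence $N$ normalizes the subgroup
$$T=K_{a\vee xa}\cap C_H(\Phi^{-1}(\Sigma))\leq H^\natural.$$
This subgroup is non-trivial, since $k^{(x)}\in\Phi(T)$ for all $k\in G_a$. If $e\neq t\in T$, the support of $\Phi(t)$ is $x$-invariant, so it meets both $a$ and $xa$. In particular, $T\cap K_a=\{e\}$.

For each $t\in T\setminus\{e\}$ there is therefore a non-zero $c\leq a$ with $c\wedge\Phi(t)c=0$. By \eqref{eq:N} there exists $n_t\in N\cap K_a$ not commuting with $t$. Fix one such $t$. Then $m=[n_t,t]$ is a non-trivial element of $N\cap T$. The non-trivial element $[n_m,m]$ lies in $T$, because $n_m$ normalizes $T$, and in $K_a$, because $m$ normalizes $K_a$. This is impossible.\smallskip

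$(c)$ If $c\wedge s(\Phi(h))=0$, then $h$ centralizes $K_c$, and $\psi(h)c=c$. So $s(\psi(h))\leq s(\Phi(h))$. Together with $(a)$ and $(b)$, this shows that Lemma~\ref{l:centralizer} applies to $Y=\psi(K_c)$ for every $c\neq\unit$. Hence, for such $c$,
$$s(\psi(h))\wedge c=0\iff h\in C_H(K_c)\iff s(\Phi(h))\wedge c=0,$$
and the two supports coincide. If $x=\Phi(h)$ flips $a$ and $k\in G_a$, then $\alpha_h$ fixes $k^{(x)}$, so $\psi(h)$ fixes $s(k^{(x)})$. We conclude by Lemma~\ref{l:flip}.\smallskip

$(d)$ The first inclusion follows from $(a)$, $(c)$ and Lemma~\ref{l:higman}. Let $\tau\in\psi(H^\natural)$. By Lemmas~\ref{l:spatialflip} and~\ref{l:higman}, both $\tau^{-1}G\tau$ and $\tau G\tau^{-1}$ contain $S$. Hence $\tau S\tau^{-1}$ is contained in $G$ and is normalized by $S$. By \eqref{eq:socle}, $S\leq\tau S\tau^{-1}$. Replacing $\tau$ with $\tau^{-1}$ gives equality.\smallskip

$(e)$ If $\Phi(h)$ is an involution, apply $(c)$. Suppose that $x=\psi(h)$ is an involution, flipping $a$ with $a\vee xa=s(x)$. For $k\in S_a$, statement $(d)$ shows that $k^{(x)}\in S$, and thus $k^{(x)}=\psi(h')$ for some $h'\in H^\natural$. By $(b)$, $h$ commutes with $h'$, so $\Phi(h)$ fixes $s(\Phi(h'))=s(k^{(x)})$. Since $s(\Phi(h))=s(x)$, Lemma~\ref{l:flip} gives $\Phi(h)=x$.
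\end{proof}

It remains to prove that $H^\natural=H$. We shall do so by showing that all commutation automorphisms $\alpha$ of $G$ are spatial. To this end we apply the construction above to $H=G$ and $\Phi=\alpha^{-1}$, and we write $A_\alpha$ and $\psi_\alpha$ for $H^\natural$ and $\psi$. Thus $A_\alpha$ is a subgroup of $G$ containing $K_a=\alpha(G_a)$ for all $a\neq\unit$.

\begin{proposition}\label{p:criterion}
If $S_w\leq A_\alpha$ for some $w\neq0$, then $\alpha$ is spatial.
\end{proposition}

\begin{proof}
Let $W=\bigvee\{hw:h\in A_\alpha\}$. The group $A_\alpha$ acts on the interval $[0,W]$ of $\B$, and the kernel $N$ of this action commutes with $S_w$. If $N$ were non-trivial, $\psi_\alpha(N)$ would contain $S$ by \eqref{eq:socle}, and the non-trivial group $\psi_\alpha(S_w)$ would centralize $S$. So the action is faithful. It is locally moving, since $S_{hw}\leq A_\alpha$ for all $h\in A_\alpha$. As $\psi_\alpha(A_\alpha)$ is also locally moving, Theorem~\ref{t:rubin}$(a)$ gives an isomorphism $\sigma:[0,W]\to\B$ with $\psi_\alpha(h)=\sigma h\sigma^{-1}$ for all $h\in A_\alpha$.

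Given $b\neq0$, choose $h\in A_\alpha$ with $d=\sigma^{-1}(b)\wedge hw\neq0$. For $g\in S_d$ we have
$$s(\alpha^{-1}(g))=s(\psi_\alpha(g))=\sigma s(g)\leq b.$$
Thus $S_d\subseteq\alpha(G_b)$. Taking centralizers twice, we get $\alpha(G_{b^\perp})\subseteq G_{d^\perp}$ and $G_d\subseteq\alpha(G_b)$.

Applied to some $b\neq0,\unit$, the first of these inclusions gives $G_{b^\perp}\subseteq\alpha^{-1}(G_{d^\perp})\subseteq A_{\alpha^{-1}}$. So the whole argument also applies to $\alpha^{-1}$, and Lemma~\ref{l:fat} completes the proof.
\end{proof}

\section{Involutions and one-parameter subgroups}\label{sec:4}

We keep the assumptions of section~\ref{sec:3}. For groups with enough involutions, the hypothesis of Proposition~\ref{p:criterion} is quickly verified.

\begin{proposition}\label{p:involutions}
Let $I$ be the set of involutions of $G$ with support different from $\unit$. Suppose that $I\cap S\neq\emptyset$ and that every involution of $G$ is a product of elements of $I$. Then every commutation automorphism $\alpha$ of $G$ is spatial.
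\end{proposition}

\begin{proof}
Let $x\in I\cap S$. By Proposition~\ref{p:psi}, $\alpha(x)\in A_\alpha$ and $\psi_\alpha(\alpha(x))=x$. Since $\psi_\alpha$ is injective, $\alpha(x)$ is an involution. The same proposition shows that the range of $\psi_{\alpha^{-1}}$ contains $I$, and hence all involutions of $G$. So $\alpha(x)=\psi_{\alpha^{-1}}(m)$ for some $m\in A_{\alpha^{-1}}$. Proposition~\ref{p:psi}$(e)$ now gives $\alpha(m)=\alpha(x)$, that is, $x\in A_{\alpha^{-1}}$. The set $I\cap S$ generates the simple group $S$, so $S\leq A_{\alpha^{-1}}$, and $\alpha^{-1}$ is spatial by Proposition~\ref{p:criterion}.
\end{proof}

For manifolds we prove automatic continuity along commuting one-parameter subgroups, and then use the dimension of $M$. The first step follows Kallman's method of describing Borel sets by commutation relations \cite{Kal}. By a \emph{flow} we mean a continuous homomorphism $\R\to\Homeo(M)$.

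\begin{proposition}\label{p:flows}
Let $(S,G)$ be a classical pair of type $(1)$, $(2)$ or $(3)$. Then every commutation automorphism $\alpha$ of $G$ is spatial.
\end{proposition}

\begin{proof}
Observe that $S_c$ contains a non-trivial flow for every $c\neq0$. By Proposition~\ref{p:psi}, the restriction $\theta:S\to G$ of $\psi_\alpha^{-1}$ is a homomorphism satisfying
\begin{equation}\label{eq:theta}
s(\alpha^{-1}(\theta(g)))=s(g)\qquad(g\in S).
\end{equation}

\emph{Step 1. If $c\neq\unit$ and $\lambda:\R^m\to S_c$ is a continuous homomorphism, then $\theta\lambda$ is continuous.} Fix a countable base of regular open subsets of $M$. An automorphism $\tau$ of $\B$ is determined by the set of pairs $(U,U')$ of basic sets with $\tau U\wedge U'=0$. By \eqref{eq:psi} and the injectivity of $\psi_\alpha$, a point $(t,h)\in\R^m\times G$ lies in the graph of $\theta\lambda$ if, and only if, $h$ commutes with $K_{c^\perp}$ and, for all basic sets $U,U'$,
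$$\lambda(t)U\cap U'=\emptyset\iff hK_Uh^{-1}\text{ commutes with }K_{U'}.$$
Commuting with $K_{c^\perp}$ is a closed condition, and so is each side of this equivalence. Since $G$ is analytic, the graph is analytic. Therefore $\theta\lambda$ is a Borel homomorphism between Polish groups, and hence continuous \cite[14.12 and 9.10]{Kec}.\smallskip

\emph{Step 2. Let $\lambda_0,\ldots,\lambda_n$ be flows in $S$ supported in disjoint elements whose join is not $\unit$, and let $p\in M$. Then there is a non-zero vector $(t_0,\ldots,t_n)$ such that $\theta(\prod_i\lambda_i(rt_i))$ fixes $p$ for all $r\in\R$.} Indeed, Step 1 yields a continuous action of $\R^{n+1}$ on $M$. By invariance of domain, the orbit map of $p$ is not locally injective. Its stabilizer is thus a closed non-discrete subgroup of $\R^{n+1}$, and so it contains a line.\smallskip

\emph{Step 3.} Choose disjoint non-zero elements $c_{ij}$ $(0\leq i,j\leq n)$ whose join is not $\unit$. Choose flows $\gamma_{ij}$ in $S_{c_{ij}}$ and non-zero $d_{ij}\leq c_{ij}$ such that $d_{ij}$, $\gamma_{ij}(1)d_{ij}$ and $\gamma_{ij}(-1)d_{ij}$ are pairwise disjoint. Put
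$$Y_{ij}=\big\{[\gamma_{ij}(\varepsilon),\delta(1)]:\ \varepsilon=\pm1,\ \delta\text{ a flow in }S_{d_{ij}}\big\},$$
and let $F_{ij}$ be the closed set of points fixed by all elements of $\theta(Y_{ij})$. We claim that these sets cover $M$.

Suppose that $p$ lies in none of them, and let $P=\{g\in S:\theta(g)p=p\}$. For each $i$, Step 2 gives a flow $\mu_i(r)=\prod_j\gamma_{ij}(rt_{ij})$ in $P$, normalized so that $t_{i,j(i)}=1$ for some index $j(i)$. As $p\notin F_{i,j(i)}$, there are a sign $\varepsilon_i$ and a flow $\delta_i$ in $S$ supported in $d_{i,j(i)}$ with
$$[\gamma_{i,j(i)}(\varepsilon_i),\delta_i(1)]\notin P.$$
Step 2, applied to $\delta_0,\ldots,\delta_n$, gives an element $\nu=\prod_l\delta_l(t_l)\in P$ with $t_i=1$ for some $i$. Comparing supports, we see that the displayed commutator equals $[\mu_i(\varepsilon_i),\nu]\in P$. This contradiction proves the claim.\smallskip

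Consequently, some $F_{ij}$ contains a non-empty regular open set $w$, and $G_w$ commutes with $\theta(Y_{ij})$. Let $f\in\alpha^{-1}(G_w)$. By \eqref{eq:inv} and \eqref{eq:theta}, $f$ fixes the support of each element of $Y_{ij}$. If $\delta$ is a flow in $S_{d_{ij}}$ and $b=s(\delta(1))$, then $f$ fixes $b\vee\gamma_{ij}(1)b$ and $b\vee\gamma_{ij}(-1)b$, and hence their meet $b$. Every element below $d_{ij}$ is a join of such elements $b$, so $f$ is the identity below $d_{ij}$. Thus $G_w\subseteq\alpha(G_{d_{ij}^\perp})\subseteq A_\alpha$, and Proposition~\ref{p:criterion} applies.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t:main}
Let $(S,G)$ be a classical pair, let $H$ be a group, and let $\Phi:H\to G$ be a commutation isomorphism. Then there exists an injective homomorphism $\psi:H\to N(S)\leq\Aut(S)$ such that $S\leq\psi(H)$ and
$$s(\psi(h))=s(\Phi(h))\qquad(h\in H).$$
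Moreover, $\psi(h)=\Phi(h)$ whenever one of them is an involution. In particular, $H$ has a least non-trivial normal subgroup, and this subgroup is isomorphic to $S$. If $H$ is simple, then $H\cong S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:flexible}, Proposition~\ref{p:psi} and \eqref{eq:socle}, it suffices to see that all commutation automorphisms of $G$ are spatial. Cases $(1)$--$(3)$ are covered by Proposition~\ref{p:flows}. In cases $(4)$ and $(5)$ we apply Proposition~\ref{p:involutions}. The proof of Lemma~\ref{l:flexible} shows that $I\cap S\neq\emptyset$. If $G=S$, then $I$ generates $G$ by simplicity. If $G=F(\Gamma)$, each involution has a proper non-empty invariant clopen set, and it is the product of its restrictions to this set and to its complement.
\end{proof}

\section{Thompson's group and ergodic full groups}\label{sec:5}

Our last goal is to exclude outer automorphisms from $\psi(H)$. Until further notice, $G=S$ is either $V$, acting on $X=\{0,1\}^{\mathbb N}$ by prefix replacements, or $[\mathcal R]$, acting on $(X,\mu)$. In the first case $N(G)$ consists of homeomorphisms, by Theorem~\ref{t:rubin}$(b)$. In the second it preserves $\mu$, which is the only $G$-invariant probability measure in its class. With the notation of Theorem~\ref{t:main}, set $L=\psi(H)$ and $\beta=\Phi\psi^{-1}$. Then $G\leq L\leq N(G)$, and $\beta:L\to G$ is a commutation isomorphism preserving supports.\smallskip

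A \emph{piece} is a non-empty clopen set, respectively a set of positive measure. For $h\in L$, an \emph{$h$-map} is a bijection between two pieces which agrees piecewise with elements of the coset $Gh$. There are $h$-maps between any two pieces (of the same measure, in the second case), and every $h$-map from $X$ onto $X$ lies in $Gh$. Composing an $h$-map with an $h'$-map gives an $hh'$-map. We need two simple facts.

\begin{lemma}\label{l:local}
\begin{enumerate}[$(a)$]
\item If an $h$-map agrees with an element of $G$ on some piece, then $h\in G$.
\item Let $g,f_i\in\Aut(\B)$ and $c\neq0$, with the elements $f_ic$ pairwise disjoint. If $gd\leq\bigvee_if_id$ for all $d\leq c$, then $g$ agrees with some $f_i$ below a non-zero element of $[0,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Changing $h$ within its coset, we may assume that it is the identity on a piece $a$. For $g\in G$, it agrees on $ga$ with $(hgh^{-1})g^{-1}\in G$. Countably many sets $ga$ cover $X$ (up to a null set, in the second case), and $G$ is a full group, so $h\in G$.

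$(b)$ Choose $i$ with $c'=c\wedge g^{-1}f_ic\neq0$. Then $f_i^{-1}gd\leq d$ for all $d\leq c'$, and so $s(f_i^{-1}g)\wedge c'=0$.
\end{proof}

\begin{lemma}\label{l:twin}
Let $h\in L\setminus G$, let $a\neq X$ be a piece, and let $f:a\to a$ be an $h$-map. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item There exists $z\in G$ with $s(z)=a$ such that $z$ and $f$ commute with the same elements of $G_a$. In particular, $z$ commutes with $f$.
\item No non-zero power of $z$ is the identity on a piece contained in $a$.
\item $h$ has infinite order modulo $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Write $X\setminus a=b\sqcup yb$, where $y\in G$ is an involution with support $X\setminus a$. Choose an $h$-map $f_1:b\to b$. Gluing $f$, $f_1$ and $yf_1y$, we obtain $\tilde f\in Gh$ commuting with $y$. By Lemma~\ref{l:local}$(a)$, $s(\tilde f)=\unit$. Hence $\beta(\tilde f)$ has support $\unit$, and it preserves $s(\beta(y))=X\setminus a$. Let $z_0\in G$ be its restriction to $a$, extended by the identity, and put $z=\beta^{-1}(z_0)$. Then $s(z)=a$, so $z\in G$ by Lemma~\ref{l:local}$(a)$. For $k\in G_a$, the element $\beta(k)$ is supported in $a$. It thus commutes with $z_0$ if, and only if, it commutes with $\beta(\tilde f)$, as required.\smallskip

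$(b)$ Otherwise, take the least $m\geq1$ such that $z^m$ is the identity on a piece $c\subseteq a$. Shrinking $c$, we may assume that $c,zc,\ldots,z^{m-1}c$ are disjoint. For $k\in G_c$, the element $\prod_{i=0}^{m-1}z^ikz^{-i}$ commutes with $z$, so $f$ preserves its support. By Lemma~\ref{l:local}$(b)$, $f$ agrees with a power of $z$ on some piece. This contradicts Lemma~\ref{l:local}$(a)$.\smallskip

$(c)$ Suppose that $h$ has order $m\geq2$ modulo $G$. Take disjoint pieces $c_0,\ldots,c_{m-1}$, not covering $X$, and $h$-maps $c_0\to c_1\to\cdots\to c_{m-1}$. The inverse of their composition is again an $h$-map. We thus obtain an $h$-map $f'$ of order $m$ on $\bigcup_ic_i$. Let $z'$ be associated with $f'$ as in $(a)$. The argument in $(b)$, with the roles reversed, shows that $z'=(f')^i$ on a piece of $c_0$ for some $0\leq i<m$. We have $i\neq0$ because $c_0\leq s(z')$, while $h^i\in G$ by Lemma~\ref{l:local}$(a)$. This is a contradiction.
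\end{proof}

\begin{theorem}\label{t:exact}
Let $G$ be one of the groups $V$, $[\mathcal R]$, $\Aut(X,\mu)$ and $\Homeo(K)$. Then every group whose commuting graph is isomorphic to that of $G$ is isomorphic to $G$.
\end{theorem}

\begin{proof}
For the last two groups, the arguments at the beginning of this section give $N(G)=G$, and Theorem~\ref{t:main} suffices. For the first two, we assume that there exists $h\in L\setminus G$ and seek a contradiction.\smallskip

\emph{The case $G=[\mathcal R]$.} Fix a piece $a\neq X$ and normalize the measure so that $\mu(a)=1$. The group $G_a$ is complete and separable for the bi-invariant metric $d(f,g)=\mu\{p\in a:fp\neq gp\}$ (see \cite{KecG}). So is its coset $\mathcal C$ of all $h$-maps $a\to a$. Put $\varepsilon=1/10$. For $\xi\in G_a$, the set
$$E_\xi=\{f\in\mathcal C:\ d(f^m\xi,\xi f^m)\leq\varepsilon\text{ for all }m\geq1\}$$
is closed. By Lemma~\ref{l:twin}$(a)$ and separability, countably many sets $E_\xi$ with $s(\xi)=a$ cover $\mathcal C$. By Baire's theorem, one of them contains a ball, say of centre $f$ and radius $\delta$. Lemmas~\ref{l:local}$(a)$ and~\ref{l:twin}$(c)$, together with $s(\xi)=a$, show that $f$ is aperiodic and that
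\begin{equation}\label{eq:free}
\xi p\neq f^jp\quad\text{for all $j\in\Z$ and almost all $p\in a$.}
\end{equation}

Take a Rokhlin tower $B,fB,\ldots,f^{m-1}B$ of total measure greater than $1-\varepsilon$, with $m>1/\delta$. Each measurable $D\subseteq B$ is the support of some $v\in G$, and then $vf\in E_\xi$. The element
$$\hat v=(vf)^mf^{-m}=\prod_{i=0}^{m-1}f^ivf^{-i}$$
satisfies $d(\xi\hat v\xi^{-1},\hat v)\leq2\varepsilon$. Its support $\hat D=\bigcup_{i=0}^{m-1}f^iD$ thus satisfies $\mu(\hat D\,\triangle\,\xi^{-1}\hat D)\leq2\varepsilon$.

Let $\pi$ be the projection of the tower onto $B$. By \eqref{eq:free}, there is a finite partition of $B$ which separates $\pi(p)$ from $\pi(\xi p)$ for all $p$ in a set of measure at least $1-3\varepsilon$. If $D$ is a uniformly random union of its atoms, the expected value of $\mu(\hat D\,\triangle\,\xi^{-1}\hat D)$ is at least $(1-3\varepsilon)/2>2\varepsilon$. This is a contradiction.\smallskip

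\emph{The case $G=V$.} Every piece is the image of $X$ under an $e$-map, so Lemma~\ref{l:twin} also holds for $a=X$. Let $z\in V$ be associated with $h$ by that lemma. We use the known dynamics of the elements of $V$ (see \cite[\S10]{Brin} and \cite{Bleak}): if no non-zero power of an element is the identity on a piece, then some power has a finite fixed set $F$, consisting of attracting and repelling points, and every other point travels from a repelling to an attracting one.

Replace $z$ with such a power and put $\Omega=X\setminus F$. Take a small clopen neighbourhood $P$ of the attracting points with $zP\subseteq P$, and define $t(x)=\max\{j:x\in z^jP\}$ for $x\in\Omega$. This function is locally constant, has compact level sets, and satisfies $t(zx)=t(x)+1$.

Since $h$ commutes with $z$, we can replace $h$ with a power fixing $F$ pointwise. The function $t(hx)-t(x)$ is continuous and $z$-invariant, hence bounded. Multiplying $h$ by a large power of $z$, we may assume that $t(hx)>t(x)$ on $\Omega$. The new $h$ still has infinite order modulo $V$. Each point of $F$ is now attracting or repelling for $h$, and every $h$-orbit in $\Omega$ joins two of them. Choose $p,q\in F$ and a piece $D\subseteq t^{-1}(0)$ contained in the open set
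$$U=\{x\in\Omega:\ h^jx\to p\text{ and }h^{-j}x\to q\text{ as }j\to\infty\}.$$
This set is invariant under $h$ and $z$, and the sets $h^jD$ are disjoint and locally finite in $\Omega$.

We perturb $h$ on $D$, as is done when studying the Mather invariant of an interval diffeomorphism. For $v\in V_D$, consider the homeomorphisms
$$\sigma_v=\prod_{j\in\Z}h^jvh^{-j},\qquad\omega=\prod_{j\leq0}h^jvh^{-j}$$
of $\Omega$. Both preserve $U$, the first commutes with $h$, and $\omega^{-1}h\omega=hv$. In particular, $F$ is the set of periodic points of $hv$. The element $z_v\in V$ associated with $hv$ by Lemma~\ref{l:twin} therefore permutes $F$. Germs of elements of $V$ at a common fixed point form a cyclic group, since they are determined by the change in length of a prefix. So some positive power $y$ of $z_v$ agrees with $z^b$ near $p$ and with $z^c$ near $q$, for certain $b,c\in\Z$. By Lemma~\ref{l:twin}$(b)$, $b\neq0$.

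The homeomorphism $y_1=\omega y\omega^{-1}$ commutes with $h$ and agrees with $z^b$ near $p$, so $y_1=z^b$ on $U$. Likewise, $\sigma_v^{-1}\omega$ is the identity near $q$, so $\sigma_v^{-1}y_1\sigma_v=z^c$ on $U$. Hence $\sigma_v^{-1}z^b\sigma_v=z^c$ on $U$. If $v$ is an involution, conjugating twice gives $b^2=c^2$, and thus $\sigma_v$ normalizes the infinite cyclic group generated by $z^b|_U$.

The group $V_D\cong V$ is finitely generated and simple \cite{CFP}, so it is generated by finitely many involutions and has no subgroup of index two. Since $v\mapsto\sigma_v$ is a homomorphism, there exists $m\neq0$ such that $z^m$ commutes on $U$ with all the $\sigma_v$. Then $z^m$ preserves $\bigcup_jh^jD'$ for every piece $D'\subseteq D$. By Lemma~\ref{l:local}$(b)$, $z^m=h^j$ on a piece of $D$, for some $j$. We have $j\neq0$ because $z$ acts freely on $\Omega$. Lemma~\ref{l:local}$(a)$ gives $h^j\in V$, which is the desired contradiction.
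\end{proof}

\begin{example}\label{ex:tarski}
Simplicity alone is not enough for Theorems~\ref{t:main} and~\ref{t:exact}. For each sufficiently large prime $p$, there are uncountably many non-isomorphic countably infinite simple groups all of whose proper non-trivial subgroups have order $p$ \cite[\S28]{Ols}. After removing the unit, the commuting graph of each of them is a disjoint union of countably many complete graphs on $p-1$ vertices. Thus all these groups have the same commuting graph.
\end{example}

We finish with the announced reconstruction results.

\begin{corollary}\label{c:reconstruction}
Let $M_1$ and $M_2$ be connected second countable manifolds without boundary, of dimension at least two.
\begin{enumerate}[$(a)$]
\item The groups $\Homeo(M_i)$ have isomorphic commuting graphs if, and only if, the manifolds are homeomorphic.
\item For smooth $M_i$, the groups $\Diff^\infty(M_i)$ have isomorphic commuting graphs if, and only if, the manifolds are diffeomorphic.
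\item For closed symplectic $(M_i,\omega_i)$, the groups $\Ham(M_i,\omega_i)$ have isomorphic commuting graphs if, and only if, $\phi^*\omega_2=\lambda\omega_1$ for some diffeomorphism $\phi:M_1\to M_2$ and some constant $\lambda\neq0$.
\item Two full groups $[\mathcal R_i]$ as in $(4)$ have isomorphic commuting graphs if, and only if, the relations $\mathcal R_i$ are orbit equivalent.
\item The topological full groups of two minimal homeomorphisms of the Cantor set have isomorphic commuting graphs if, and only if, one homeomorphism is conjugate to the other or to its inverse.
\end{enumerate}
\end{corollary}

\begin{proof}
The ``if'' implications are clear. Conversely, Theorem~\ref{t:main} shows in each case that the corresponding simple groups $S_1$ and $S_2$ are isomorphic. Statement $(d)$ now follows from Dye's theorem \cite{Dye}. In $(e)$, $S_i$ is the commutator subgroup of the topological full group, and this subgroup determines the system up to flip conjugacy \cite{BM}.

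For manifolds, Theorem~\ref{t:rubin}$(b)$ gives a homeomorphism $\phi:M_1\to M_2$ with $\phi S_1\phi^{-1}=S_2$, which proves $(a)$. In $(b)$ and $(c)$ we conclude as in \cite{Fil,Ban}. A continuous flow of smooth diffeomorphisms is smooth \cite[Chapter V]{MZ}, so $\phi$ conjugates smooth flows in $S_1$ to smooth flows. Local coordinates can be obtained by composing such flows, and thus $\phi$ is smooth. The same holds for $\phi^{-1}$. In $(c)$, the form $\phi^*\omega_2$ is invariant under $\Ham(M_1,\omega_1)$. This group is transitive, and its point stabilizers induce the whole linear symplectic group on tangent spaces. Hence $\phi^*\omega_2$ is a constant multiple of $\omega_1$.
\end{proof}

\end{document}
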